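\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\Erel}{\mathscr{E}_{\mathrm{rel}}}
\newcommand{\Ebulk}{\mathscr{E}_{\mathrm{bulk}}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Short proofs for MCF with constant contact angle]
{Mean curvature flow with constant contact angle: short proofs of
Allen--Cahn convergence and weak-strong uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

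\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two theorems of Hensel and Laux on
BV solutions to mean curvature flow with a constant contact angle.
For the conditional convergence of the Allen--Cahn equation, we read off all
nonlinear limits from one Gram matrix. The argument needs no monotonicity or
size condition on the boundary energy, so it also covers boundary layers and
complete wetting. For weak-strong uniqueness, we differentiate one
Gauss--Green identity, once in time and once along a flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
An interface driven by surface tension inside a container moves by mean
curvature flow (MCF) and meets the wall at Young's angle. Cahn~\cite{Cahn}
introduced a phase-field energy for this situation, Modica~\cite{Modica}
computed its $\Gamma$-limit, and Owen and Sternberg~\cite{OS} formally derived
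the limit of its gradient flow.

Hensel and Laux~\cite{HL} proved two theorems about this limit. The first says
that the phase fields converge to a BV solution of MCF with contact angle,
provided that the time-integrated energies converge. This type of hypothesis
goes back to Luckhaus and Sturzenhecker~\cite{LSt}, and the result without
boundary is due to Laux and Simon~\cite{LSi}. The second theorem says that BV
solutions are stable with respect to calibrated evolutions. It builds on the
relative entropy method of Fischer, Hensel, Laux and Simon~\cite{FHLS};
Hensel and Moser~\cite{HM} constructed the calibrations in the plane. Later,
Marshall-Stevens, Takada, Tonegawa and Workman~\cite{MTTW} obtained a varifold
form of the angle condition under non-concentration hypotheses. Our purpose is
to reprove both theorems of~\cite{HL} by simpler means.

The difficulty in the convergence theorem is to pass to the limit in
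$\eps\nabla u_\eps\otimes\nabla u_\eps$, in $\eps\,\p_tu_\eps\nabla u_\eps$,
and in the wall energy. In~\cite{HL} the normal is replaced by a continuous
vector field, the error is controlled by a tilt excess, and the field is then
optimized on a partition of unity; see \cite{LSi,LSU} for related arguments.
This is done separately for the curvature and for the velocity. The wall
requires, in addition, Modica's lower semicontinuity theorem, strict
convergence in $BV$ obtained from the coarea formula, and continuity of the
trace.

We use none of these steps. We let $\eps\to0$ first, in all pairwise products of
\[
\sqrt{2W(u_\eps)/\eps},\qquad \sqrt\eps\,\nabla u_\eps,\qquad
\sqrt\eps\,\p_tu_\eps .
\]
The density of the limit is a Gram matrix, and energy convergence says that a
certain sum of squares of the underlying vectors vanishes. This gives at once
the limit of the stress, the existence of the velocity, its sharp $L^2$ bound,
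and the limit of the velocity term. On the wall, weak limits of the traces
suffice, and we never identify them.

Several ingredients have predecessors. The sum of squares is a pointwise form
of the relative entropy in~\cite{HL}; the gain is that, after the limit, the
merely measurable normal can be inserted into it. Matrix-valued limits of
$\eps\nabla u_\eps\otimes\nabla u_\eps$ and its analogues appear in
Chen~\cite{Chen} and in Ambrosio and Soner~\cite{AS}. Luckhaus and
Modica~\cite{LM} identified the interior stress by Reshetnyak's theorem.
Mugnai and R\"oger~\cite{MR} and Tashiro~\cite{Tashiro} obtained velocities
from Hutchinson's measure-function pairs~\cite{Hut}. Lemma~\ref{lem:gram}
below does the work of both tools.

For the stability theorem we keep the error functionals of~\cite{HL}. That
paper observes that the energy and the relative entropy differ by a volume
integral, and differentiates this relation in time. We also differentiate it
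along the flow of the calibrating velocity. This replaces the long computation
in \cite[Section~4.1]{HL}, and the curvature of the wall never appears. For
closed calibrations, the underlying principle is the null-Lagrangian property
emphasized by Miura and Rupp~\cite{MiR}.

\subsection{Setting and assumptions}\label{sec:setting}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded smooth domain with inner unit
normal $n$, and let $0<T<\infty$. We consider
\begin{equation}\label{eq:AC}
\begin{aligned}
\p_tu_\eps&=\Delta u_\eps-\eps^{-2}W'(u_\eps)&&\text{in }\Omega\times(0,T),\\
n\cdot\nabla u_\eps&=\eps^{-1}\sigma'(u_\eps)&&\text{on }\p\Omega\times(0,T),\\
u_\eps(\cdot,0)&=u_{\eps,0}&&\text{in }\Omega,
\end{aligned}
\end{equation}
with the energy
\[
E_\eps(u)=\int_\Omega\Big(\frac\eps2|\nabla u|^2+\frac1\eps W(u)\Big)dx
+\int_{\p\Omega}\sigma(u)\,d\Hd .
\]
Our only assumptions on the nonlinearities are
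\begin{equation}\label{eq:A}\tag{A}
W(s)=\tfrac12(1-s^2)^2,\qquad \sigma\in C^{1,1}(\R),\qquad
\supp\sigma'\subset[-1,1].
\end{equation}
Following~\cite{Modica}, put
\begin{equation}\label{eq:sigmahat}
\psi(s)=\int_{-1}^s\sqrt{2W(r)}\,dr,\qquad c_0=\psi(1),\qquad
\hat\sigma(s)=\inf_{r\in\R}\big\{\sigma(r)+|\psi(s)-\psi(r)|\big\}.
\end{equation}
As in~\cite{HL}, we add a constant to $\sigma$ so that $\hat\sigma(-1)=0$.
The triangle inequality gives $|\hat\sigma(1)|\le c_0$, so Young's law
$\hat\sigma(1)=c_0\cos\alpha$ defines an angle $\alpha\in[0,\pi]$.

In~\cite{HL} it is assumed in addition that $\sigma'>0$ in $(-1,1)$ and, for
some $\alpha\in(0,\frac\pi2]$ and $\kappa>0$, that
\begin{equation}\label{eq:extra}
\sigma(-1)=0,\qquad\sigma(1)=c_0\cos\alpha,\qquad
\psi\cos\alpha\le\sigma\le(1-\kappa)\psi\ \text{ on }[-1,1].
\end{equation}
Then $\sigma+\psi\ge0$ and $\sigma+c_0-\psi\ge c_0\cos\alpha$ on $[-1,1]$,
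with equality at $-1$ and at $1$, respectively. Points $r\notin[-1,1]$ do not
lower the infima $\hat\sigma(\pm1)$. Hence the angle in~\eqref{eq:extra}
agrees with ours.

For a set $A\subset\Omega$ of finite perimeter, let $\nu_A$ be its inner
normal, $\Sigma_A=\p^*A\cap\Omega$ its interface, and
$\Gamma_A=\p^*A\cap\p\Omega$ the wetted part of the wall. Its energy is
\[
E(A)=c_0\Hd(\Sigma_A)+c_0\cos\alpha\,\Hd(\Gamma_A).
\]
We write $(\nabla B)_{ij}=\p_jB_i$ and $P_\nu=I_d-\nu\otimes\nu$, and we call
a vector field $B$ \emph{tangential} if $B\cdot n=0$ on $\p\Omega$.

Besides compactness in $BV$, we use two textbook facts about such sets
\cite[Chapters~15--17]{Maggi}. The first is the Gauss--Green formula
\begin{equation}\label{eq:GG}
-\int_A\nabla\cdot X\,dx=\int_{\Sigma_A}X\cdot\nu_A\,d\Hd
+\int_{\Gamma_A}X\cdot n\,d\Hd
\end{equation}
for Lipschitz vector fields $X$. The second is the change of variables under
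the flow $\Phi_s$ of a smooth tangential field $B$. Put $A_s=\Phi_s(A)$. Up to
null sets, $\Phi_s$ maps $\Sigma_A$ and $\Gamma_A$ onto $\Sigma_{A_s}$ and
$\Gamma_{A_s}$. It pulls $\nu_{A_s}d\Hd$ back to $N_s\,d\Hd$, and $d\Hd$ back
to $|N_s|\,d\Hd$, where
\begin{equation}\label{eq:N}
N_s=(\det\nabla\Phi_s)(\nabla\Phi_s)^{-\tp}\nu_A
=\nu_A+s\big((\nabla\cdot B)\nu_A-(\nabla B)^\tp\nu_A\big)+O(s^2).
\end{equation}
The resulting first variation formulas are, for $f\in C(\overline\Omega)$,
\begin{gather}
\delta E(A)[B]:=\frac{d}{ds}\Big|_{s=0}E(A_s)
=c_0\int_{\Sigma_A}P_{\nu_A}:\nabla B\,d\Hd
+c_0\cos\alpha\int_{\Gamma_A}P_n:\nabla B\,d\Hd,\label{eq:dE}\\
\frac{d}{ds}\Big|_{s=0}\int_{A_s}f\,dx
=-\int_{\Sigma_A}f\,B\cdot\nu_A\,d\Hd.\label{eq:dvol}
\end{gather}

Section~\ref{sec:results} states the two theorems. They are proved,
independently of each other, in Sections~\ref{sec:conv} and~\ref{sec:uniq}.

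\section{Main results}\label{sec:results}

\subsection{Convergence to $BV$ solutions with constant contact angle}
Write $Q_{T'}=\overline\Omega\times[0,T']$ and $Q=Q_T$. To a measurable family
$A(t)\subset\Omega$, $t\in[0,T]$, of sets of finite perimeter we associate the
function $\chi_A(x,t)=\chi_{A(t)}(x)$ and the measure
\[
\mu=c_0\,\big(\Hd\llcorner\Sigma_{A(t)}\big)\,dt\quad\text{on }Q.
\]

\begin{definition}\label{def:BV}
The family $A(t)$ is a \emph{$BV$ solution to MCF with contact angle $\alpha$}
if there is $V\in L^2(\mu)$ such that the following hold for a.e.\
$T'\in(0,T)$.
\begin{enumerate}[1.]
\item (Normal velocity) For all $\zeta\in C^\infty(Q)$,
\begin{equation}\label{eq:transport}
\Big[\int_{A(t)}\zeta\,dx\Big]_{t=0}^{t=T'}
=\int_0^{T'}\!\!\int_{A(t)}\p_t\zeta\,dx\,dt
+\frac1{c_0}\int_{Q_{T'}}V\zeta\,d\mu .
\end{equation}
\item (Motion law) For all tangential $B\in C^\infty(Q;\R^d)$,
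\begin{equation}\label{eq:motion}
\int_0^{T'}\delta E(A(t))[B(\cdot,t)]\,dt=\int_{Q_{T'}}V\,B\cdot\nu_A\,d\mu .
\end{equation}
\item (Energy dissipation)
\begin{equation}\label{eq:diss}
E(A(T'))+\int_{Q_{T'}}V^2\,d\mu\le E(A(0)).
\end{equation}
\end{enumerate}
\end{definition}

This is \cite[Definition~1]{HL}, with two adjustments to its wording in the
arXiv version. First, the factor $c_0$ contained in $\mu$ is missing there on
the right of~\eqref{eq:motion}. This is a misprint: the uniqueness proof
in~\cite{HL} uses the factor, and without it a shrinking sphere would
violate~\eqref{eq:diss}. Second, the sets are called open there. Openness is
neither proved nor used in~\cite{HL}, and the initial set in the convergence
theorem need not have an open representative. We regard all sets as defined up
to Lebesgue null sets.

The following statement contains \cite[Theorem~1]{HL}.

\begin{theorem}\label{thm:conv}
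Assume~\eqref{eq:A}. Let $(u_{\eps,0})$, $\eps\downarrow0$, be a sequence with
$|u_{\eps,0}|\le1$ and $\sup_\eps E_\eps(u_{\eps,0})<\infty$. Suppose that,
for a set $A(0)\subset\Omega$ of finite perimeter,
\[
\psi(u_{\eps,0})\to c_0\chi_{A(0)}\ \text{ in }L^1(\Omega),\qquad
E_\eps(u_{\eps,0})\to E(A(0)).
\]
Let $u_\eps$ be weak solutions of~\eqref{eq:AC} in the sense of
Definition~\ref{def:AC}.

\emph{i)} There are sets $A(t)\subset\Omega$ of finite perimeter,
$t\in(0,T]$, with
$\chi_A\in C([0,T];L^1(\Omega))\cap BV(\Omega\times(0,T))$, such that along a
subsequence
\begin{equation}\label{eq:conv}
\psi_\eps:=\psi(u_\eps)\to c_0\chi_A\quad\text{in }C([0,T];L^1(\Omega)),
\end{equation}
and hence in $L^1(\Omega\times(0,T))$.

\emph{ii)} If along such a subsequence
\begin{equation}\label{eq:EC}
\int_0^TE_\eps(u_\eps(t))\,dt\to\int_0^TE(A(t))\,dt,
\end{equation}
then $A(t)$, $t\in[0,T]$, is a $BV$ solution to MCF with contact
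angle~$\alpha$.
\end{theorem}

\subsection{Weak-strong uniqueness and stability}
We list only those properties of a calibration that the proof uses.

\begin{definition}\label{def:cal}
Let $\sA(t)\subset\Omega$, $t\in[0,T]$, be sets of finite perimeter, and put
$\rho(x,t)=\min\{1,\dist(x,\Sigma_{\sA(t)})\}$. A \emph{calibration} of $\sA$
consists of vector fields $\xi\in C^1(Q;\R^d)$ and
$B\in C([0,T];C^1(\overline\Omega;\R^d))$ and a Lipschitz function
$\vartheta\colon Q\to\R$. For every $t$ we require
\begin{gather}
\xi\cdot n=\cos\alpha\ \text{ and }\ B\cdot n=0\ \text{ on }\p\Omega,\qquad
\xi=\nu_{\sA(t)}\ \text{ on }\Sigma_{\sA(t)},\label{eq:cal1}\\
\vartheta<0\ \text{ a.e.\ in }\sA(t),\qquad
\vartheta>0\ \text{ a.e.\ in }\Omega\setminus\sA(t).\label{eq:cal2}
\end{gather}
With $D_t=\p_t+B\cdot\nabla$ and constants $c,C>0$, we also require in
$\Omega\times[0,T]$
\begin{gather}
|\xi|\le1-c\rho^2,\label{eq:cal3}\\
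|D_t\xi+(\nabla B)^\tp\xi|\le C\rho,\qquad
|\xi\cdot D_t\xi|\le C\rho^2,\qquad
|B\cdot\xi+\nabla\cdot\xi|\le C\rho,\label{eq:cal4}\\
|\vartheta|\le C\rho,\qquad
|D_t\vartheta|\le C|\vartheta|\ \text{ a.e.}\label{eq:cal5}
\end{gather}
\end{definition}

Every boundary adapted gradient flow calibration in the sense of
\cite[Definition~2]{HL} has these properties. Indeed, the weight there is
bounded, has bounded derivatives and vanishes on $\Sigma_{\sA(t)}$, so it is
Lipschitz and $|\vartheta|\le C\rho$. The other conditions are part of that
definition. Thus the next statement contains \cite[Theorem~2]{HL}. It concerns
the relative entropy and the bulk error
\[
\Erel(t)=c_0\int_{\Sigma_{A(t)}}(1-\xi\cdot\nu_{A(t)})\,d\Hd,\qquad
\Ebulk(t)=\int_{A(t)\Delta\sA(t)}|\vartheta|\,dx .
\]

\begin{theorem}\label{thm:uniq}
Let $(\xi,B,\vartheta)$ be a calibration of $\sA$. There is a constant $C$,
depending only on the calibration, such that every $BV$ solution $A$ with
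contact angle $\alpha$ satisfies, for a.e.\ $T'\in(0,T)$,
\begin{align}
\Erel(T')&\le\Erel(0)+C\int_0^{T'}\Erel\,dt,\label{eq:stab1}\\
\Ebulk(T')&\le\Ebulk(0)+\Erel(0)+C\int_0^{T'}(\Ebulk+\Erel)\,dt.
\label{eq:stab2}
\end{align}
If $A(0)=\sA(0)$ up to a null set, then $A(t)=\sA(t)$ up to a null set for
a.e.\ $t\in(0,T)$.
\end{theorem}

\section{Compactness and conditional convergence}\label{sec:conv}

\subsection{Outline and intermediate results}
The proof of Theorem~\ref{thm:conv} rests on four lemmas. The first two are
standard, and we prove them for completeness. The last two contain the limit
passage.

\subsubsection{The equation at fixed $\eps$}

\begin{definition}\label{def:AC}
A \emph{weak solution} of~\eqref{eq:AC} is a function
$u_\eps\in H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;H^1(\Omega)\cap L^4(\Omega))$
with $u_\eps(0)=u_{\eps,0}$ such that, for a.e.\ $t$ and all
$\varphi\in H^1(\Omega)\cap L^4(\Omega)$,
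\begin{equation}\label{eq:weak}
\int_\Omega\Big(\eps\,\p_tu_\eps\,\varphi+\eps\nabla u_\eps\cdot\nabla\varphi
+\frac1\eps W'(u_\eps)\varphi\Big)dx
+\int_{\p\Omega}\sigma'(u_\eps)\varphi\,d\Hd=0 .
\end{equation}
\end{definition}

This is equivalent to the time-integrated form in \cite[Definition~3]{HL},
because $H^1\cap L^4$ has a countable dense set of smooth functions. For
well-posedness, see~\cite{HM}. We need no regularity beyond the definition.
Set
\[
a_\eps=\sqrt{2W(u_\eps)/\eps},\qquad g_\eps=\sqrt\eps\,\nabla u_\eps,\qquad
v_\eps=\sqrt\eps\,\p_tu_\eps .
\]
The bulk energy density is $\frac12(a_\eps^2+|g_\eps|^2)$. The chain rule
gives the identities behind the trick of Modica and Mortola~\cite{MM}:
\begin{equation}\label{eq:MM}
\nabla\psi_\eps=a_\eps g_\eps,\qquad\p_t\psi_\eps=a_\eps v_\eps .
\end{equation}

\begin{lemma}\label{lem:eps}
In the setting of Theorem~\ref{thm:conv}, we have $|u_\eps|\le1$ and
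\begin{equation}\label{eq:disseps}
E_\eps(u_\eps(T'))+\int_{Q_{T'}}v_\eps^2\,dx\,dt\le E_\eps(u_{\eps,0})
\quad\text{for a.e.\ }T'.
\end{equation}
For a.e.\ $t$ and every tangential $B\in C^\infty(\overline\Omega;\R^d)$,
\begin{equation}\label{eq:stress}
\int_\Omega\Big(\frac{a_\eps^2+|g_\eps|^2}2I_d-g_\eps\otimes g_\eps\Big)
:\nabla B\,dx+\int_{\p\Omega}\sigma(u_\eps)P_n:\nabla B\,d\Hd
=\int_\Omega v_\eps g_\eps\cdot B\,dx .
\end{equation}
\end{lemma}

\subsubsection{Compactness}

\begin{lemma}\label{lem:comp}
Part~i) of Theorem~\ref{thm:conv} holds, and $(a_\eps,g_\eps,v_\eps)$ is
bounded in $L^2(Q;\R^{d+2})$.
\end{lemma}

The conclusion of part~ii) concerns only $A$, so we may pass to further
subsequences. We therefore assume that each product of two components of
$(a_\eps,g_\eps,v_\eps)$ converges weakly-$*$ as a measure on the
\emph{compact} set $Q$. We denote the limits by brackets; for instance,
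$a_\eps v_\eps\,dx\,dt\rightharpoonup[av]$.

\subsubsection{The Gram matrix}
Put
\[
e=\tfrac12\big([a^2]+[|g|^2]\big),\qquad m=[ag],
\]
and write $m=\nu|m|$ with a Borel unit vector field $\nu$ on $Q$. The next
lemma does not use the equation.

\begin{lemma}\label{lem:gram}
We have $e\ge|m|$. If $e=|m|$, then there is $V\in L^2(|m|)$ such that
\begin{equation}\label{eq:gram}
[g\otimes g]=\nu\otimes\nu\,|m|,\qquad[av]=V|m|,\qquad[vg]=V\nu\,|m|,\qquad
[v^2]\ge V^2|m| .
\end{equation}
\end{lemma}

\subsubsection{The wall}
Let $\omega=(\Hd\llcorner\p\Omega)\,dt$, and let
$\chi_\Gamma\in L^\infty(\omega)$ be the indicator function of the wetted sets
$\Gamma_{A(t)}$. The traces of $u_\eps$ lie in $[-1,1]$, so we may also assume
that
\[
\sigma(u_\eps)\rightharpoonup\bar\sigma,\qquad
c_0\chi_\Gamma-\psi_\eps\rightharpoonup h
\qquad\text{weakly-$*$ in }L^\infty(\omega).
\]
The function $h$ measures a possible boundary layer. We do not need it to
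vanish.

\begin{lemma}\label{lem:wall}
We have $m=\nu_A\,\mu+h\,n\,\omega$. If \eqref{eq:EC} holds, then
\begin{equation}\label{eq:wall}
e=|m|=\mu+|h|\,\omega\qquad\text{and}\qquad
|h|+\bar\sigma=c_0\cos\alpha\,\chi_\Gamma\quad\omega\text{-a.e.}
\end{equation}
\end{lemma}

\subsection{Proofs of the intermediate results}

\begin{proof}[Proof of Lemma~\ref{lem:eps}]
Write $u=u_\eps$. Test~\eqref{eq:weak} with
$\varphi=u-\max\{-1,\min\{u,1\}\}$. We have $\nabla u\cdot\nabla\varphi\ge0$,
$W'(u)\varphi\ge0$ and $\sigma'(u)\varphi=0$, so
$\frac{d}{dt}\int_\Omega\varphi^2\,dx\le0$. Since $\varphi$ vanishes at $t=0$,
it follows that $|u|\le1$.

The other two claims follow from the usual subgradient inequality for a
semiconvex energy (cf.~\cite{Brezis}): for a.e.\ $t$ and all
$w\in H^1(\Omega)$ with $|w|\le1$,
\begin{equation}\label{eq:sub}
E_\eps(w)\ge E_\eps(u(t))-\int_\Omega\eps\,\p_tu(t)\,(w-u(t))\,dx
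-C_\eps\|w-u(t)\|_{L^2(\Omega)}^2 .
\end{equation}
To see this, expand $E_\eps$ around $u(t)$ in the direction $\varphi=w-u(t)$.
The linear term is given by~\eqref{eq:weak}. As $W''\ge-2$, the remainder is
at least
\[
\tfrac\eps2\|\nabla\varphi\|_{L^2(\Omega)}^2
-\tfrac1\eps\|\varphi\|_{L^2(\Omega)}^2
-\tfrac12\operatorname{Lip}(\sigma')\|\varphi\|_{L^2(\p\Omega)}^2 .
\]
The trace inequality
$\|\varphi\|_{L^2(\p\Omega)}^2\le\delta\|\nabla\varphi\|_{L^2(\Omega)}^2
+C_\delta\|\varphi\|_{L^2(\Omega)}^2$ with small $\delta$
yields~\eqref{eq:sub}.

Extend $u$ by $u_{\eps,0}$ to negative times. The quotients
$q_\tau(t)=(u(t)-u(t-\tau))/\tau$ converge to $\p_tu$ in $L^2(Q)$ as
$\tau\downarrow0$. Take $w=u(t-\tau)$ in~\eqref{eq:sub}, divide by $\tau$ and
integrate over $(0,T')$:
\[
\frac1\tau\int_{T'-\tau}^{T'}E_\eps(u(t))\,dt
+\int_{Q_{T'}}\eps\,\p_tu\,q_\tau\,dx\,dt
\le E_\eps(u_{\eps,0})+C_\eps\tau\|q_\tau\|_{L^2(Q)}^2 .
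\]
This gives~\eqref{eq:disseps} at every Lebesgue point $T'$ of
$t\mapsto E_\eps(u(t))$.

Finally, take $w_s=u(t)\circ\Phi_s^{-1}$, where $\Phi_s$ is the flow of $B$.
Then $(w_s-u(t))/s\to-B\cdot\nabla u(t)$ in $L^2(\Omega)$, and \eqref{eq:sub}
becomes
\[
E_\eps(w_s)\ge E_\eps(w_0)+s\int_\Omega v_\eps g_\eps\cdot B\,dx+o(s).
\]
On the other hand, with $N_s$ as in~\eqref{eq:N} for $A=\Omega$, a change of
variables gives
\[
E_\eps(w_s)=\int_\Omega\frac{a_\eps^2+|(\nabla\Phi_s)^{-\tp}g_\eps|^2}2
\det\nabla\Phi_s\,dx+\int_{\p\Omega}\sigma(u)|N_s|\,d\Hd .
\]
This is smooth in $s$, and its derivative at $0$ is the left side
of~\eqref{eq:stress}. Since $s$ may have either sign, \eqref{eq:stress}
follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $\Lambda=\sup_\eps E_\eps(u_{\eps,0})+\|\sigma\|_\infty\Hd(\p\Omega)$.
By~\eqref{eq:disseps}, we have $\int_Qv_\eps^2\le\Lambda$ and
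$\int_\Omega(a_\eps^2+|g_\eps|^2)\le2\Lambda$ for a.e.\ $t$. This is the $L^2$
bound. Together with~\eqref{eq:MM} it gives
\[
\|\psi_\eps(t)-\psi_\eps(s)\|_{L^1}\le\Lambda\sqrt{2|t-s|},\qquad
\int_\Omega|\nabla\psi_\eps(t)|\le\Lambda,\qquad
\int_\Omega W(u_\eps(t))\,dx\le\eps\Lambda .
\]
The last two bounds extend from a.e.\ $t$ to every $t$ by lower
semicontinuity. As $0\le\psi_\eps\le c_0$, the compact embedding
$BV(\Omega)\subset L^1(\Omega)$ and the Arzel\`a--Ascoli theorem provide a
subsequence converging in $C([0,T];L^1(\Omega))$. By the third bound the limit
has the form $c_0\chi_A$. By the second, each $A(t)$ has finite perimeter in
$\Omega$, and hence in $\R^d$. Finally, \eqref{eq:MM} bounds
$(\nabla,\p_t)\psi_\eps$ in $L^1(Q)$, so $\chi_A\in BV(\Omega\times(0,T))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
Let $z_\eps=(a_\eps,g_\eps,v_\eps)$ and $\lambda=[|z|^2]$. Each entry of
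$z_\eps\otimes z_\eps$ is bounded in modulus by $|z_\eps|^2$, so
$[z\otimes z]=G\lambda$ for a symmetric Borel matrix field $G$. For every
$p\in\mathbb{Q}^{d+2}$, the measure $(p\cdot Gp)\lambda$ is the limit of
$(p\cdot z_\eps)^2\,dx\,dt$ and is thus nonnegative. Hence, at
$\lambda$-a.e.\ point, $G$ is positive semidefinite. It is therefore the Gram
matrix of some vectors $\ba,\bg_1,\dots,\bg_d,\bv\in\R^{d+2}$, for instance
the columns of $G^{1/2}$.

The density of $e-|m|=e-\nu\cdot m$ with respect to $\lambda$ is
\begin{equation}\label{eq:squares}
\frac12|\ba|^2+\frac12\sum_i|\bg_i|^2-\sum_i\nu_i\,\ba\cdot\bg_i
=\frac12\sum_i|\bg_i-\nu_i\ba|^2\ge0 .
\end{equation}
If $e=|m|$, then $\bg_i=\nu_i\ba$ for all $i$, $\lambda$-a.e., and so
$|m|=|\ba|^2\lambda$. Define $V=\ba\cdot\bv/|\ba|^2$, with $V=0$ where
$\ba=0$. Then
\[
\bg_i\cdot\bg_j=\nu_i\nu_j|\ba|^2,\qquad\ba\cdot\bv=V|\ba|^2,\qquad
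\bv\cdot\bg_i=V\nu_i|\ba|^2,\qquad|\bv|^2\ge V^2|\ba|^2 .
\]
Multiplying by $\lambda$ gives~\eqref{eq:gram}. The last inequality also shows
that $V\in L^2(|m|)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wall}]
For $X\in C^1(Q;\R^d)$, we use \eqref{eq:MM}, \eqref{eq:conv}
and~\eqref{eq:GG} to find
\begin{align*}
\int_QX\cdot a_\eps g_\eps\,dx\,dt
&=-\int_Q\psi_\eps\nabla\cdot X\,dx\,dt-\int\psi_\eps X\cdot n\,d\omega\\
&\to\int X\cdot\nu_A\,d\mu+\int h\,X\cdot n\,d\omega .
\end{align*}
This is the formula for $m$. Since $\mu$ and $\omega$ are mutually singular,
$|m|=\mu+|h|\omega$.

On the wall, $0\le\psi_\eps\le c_0$ and $c_0\chi_\Gamma=\psi(2\chi_\Gamma-1)$.
The definition~\eqref{eq:sigmahat} of $\hat\sigma$ therefore gives
\[
(2\chi_\Gamma-1)(c_0\chi_\Gamma-\psi_\eps)+\sigma(u_\eps)
=|c_0\chi_\Gamma-\psi_\eps|+\sigma(u_\eps)
\ge\hat\sigma(2\chi_\Gamma-1)=c_0\cos\alpha\,\chi_\Gamma .
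\]
The left side converges weakly-$*$ to $(2\chi_\Gamma-1)h+\bar\sigma$. Hence
$|h|+\bar\sigma\ge c_0\cos\alpha\,\chi_\Gamma$. Together with $e\ge|m|$, this
yields
\begin{equation}\label{eq:chain}
e+\bar\sigma\,\omega\ \ge\ \mu+(|h|+\bar\sigma)\,\omega
\ \ge\ \mu+c_0\cos\alpha\,\chi_\Gamma\,\omega .
\end{equation}
The measure on the left assigns to $Q$ the value
$\lim\int_0^TE_\eps(u_\eps)\,dt$, and the one on the right assigns
$\int_0^TE(A(t))\,dt$. Under~\eqref{eq:EC} these values agree. Both
inequalities in~\eqref{eq:chain} are then equalities, which
is~\eqref{eq:wall}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}
Part~i) is contained in Lemma~\ref{lem:comp}. Assume~\eqref{eq:EC}. By
Lemma~\ref{lem:wall} we have $e=|m|$, so Lemma~\ref{lem:gram} provides a
function $V$ satisfying~\eqref{eq:gram}. It lies in $L^2(\mu)$ because
$\mu\le|m|$. For all but countably many $T'$, the measure
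$\lambda=[a^2]+[|g|^2]+[v^2]$ does not charge $\overline\Omega\times\{T'\}$.
For these $T'$, all the products also converge weakly-$*$ on $Q_{T'}$.

\emph{Step 1: Normal velocity.}
For $\zeta\in C^\infty(Q)$, \eqref{eq:MM} gives
$\p_t(\psi_\eps\zeta)=\psi_\eps\p_t\zeta+a_\eps v_\eps\zeta$. We integrate over
$Q_{T'}$ and pass to the limit using \eqref{eq:conv} and~\eqref{eq:gram}. This
gives~\eqref{eq:transport} with $|m|$ in place of $\mu$. Now replace $\zeta$ by
$\eta_k(x)\zeta$, where $\eta_k\in C_c^\infty(\Omega;[0,1])$ and $\eta_k\to1$
pointwise in $\Omega$. The identity contains no spatial derivatives, and
$|m|=\mu$ away from the wall. Dominated convergence therefore
gives~\eqref{eq:transport}.

\emph{Step 2: Motion law.}
Let $B\in C^\infty(Q;\R^d)$ be tangential. Integrate~\eqref{eq:stress} over
$(0,T')$ and let $\eps\to0$. By $e=|m|$ and~\eqref{eq:gram},
\[
\int_{Q_{T'}}P_\nu:\nabla B\,d|m|
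+\int_{Q_{T'}}\bar\sigma\,P_n:\nabla B\,d\omega
=\int_{Q_{T'}}V\,B\cdot\nu\,d|m| .
\]
By Lemma~\ref{lem:wall}, we have $\nu=\nu_A$ a.e.\ with respect to $\mu$, and
$\nu=\pm n$ a.e.\ with respect to $|h|\omega$. In the second case $P_\nu=P_n$
and $B\cdot\nu=0$. Thus
\[
\int_{Q_{T'}}P_{\nu_A}:\nabla B\,d\mu
+\int_{Q_{T'}}(|h|+\bar\sigma)\,P_n:\nabla B\,d\omega
=\int_{Q_{T'}}V\,B\cdot\nu_A\,d\mu .
\]
By \eqref{eq:wall} and~\eqref{eq:dE}, this is~\eqref{eq:motion}.

\emph{Step 3: Energy dissipation.}
Multiply~\eqref{eq:disseps} by $\phi(T')$, where $\phi\in C([0,T])$ is
nonnegative with integral~$1$, and integrate in $T'$:
\[
\int_0^T\phi\,E_\eps(u_\eps)\,dt+\int_Q\Big(\int_t^T\phi\Big)v_\eps^2\,dx\,dt
\le E_\eps(u_{\eps,0}).
\]
Since equality holds in~\eqref{eq:chain} and $[v^2]\ge V^2\mu$, the limit
$\eps\to0$ gives
\[
\int_0^T\phi\,E(A(t))\,dt+\int_Q\Big(\int_t^T\phi\Big)V^2\,d\mu\le E(A(0)).
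\]
As $\phi$ is arbitrary, Fubini's theorem yields~\eqref{eq:diss} for
a.e.\ $T'$.\qed

\section{Stability and uniqueness of $BV$ solutions}\label{sec:uniq}

Let $A$ and $(\xi,B,\vartheta)$ be as in Theorem~\ref{thm:uniq}, and fix a
time $T'$ for which \eqref{eq:transport}--\eqref{eq:diss} hold. In this section
we write $\nu=\nu_{A(t)}$, and
\[
U=V+B\cdot\nu
\]
denotes the normal velocity relative to $B$. By~\eqref{eq:diss}, the areas
$\Hd(\Sigma_{A(t)})$ are essentially bounded in $t$. In particular $\mu$ is
finite and $\Erel\in L^\infty(0,T)$.

We may use larger classes of test functions. By extension and mollification,
\eqref{eq:transport} holds for every $\zeta\in C(Q)$ that is uniformly
Lipschitz in $t$. Also, $B$ is a limit in $C([0,T];C^1(\overline\Omega))$ of
smooth tangential fields. To obtain them, take any smooth approximations $B_k$
and subtract $(B_k\cdot n)n$, extended from $\p\Omega$ by the nearest point
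projection and a fixed cutoff. This correction tends to zero in the same norm.

\subsection{Evolution of the relative entropy}
We claim that
\begin{equation}\label{eq:rel}
\Erel(T')-\Erel(0)\le\int_{Q_{T'}}\big(R-(V-\nabla\cdot\xi)\,U\big)\,d\mu,
\end{equation}
where
\[
R=(1-\xi\cdot\nu)\,\nabla\cdot B-(\nu-\xi)\cdot(\nabla B)^\tp\nu
-\nu\cdot D_t\xi .
\]

\begin{proof}[Proof of~\eqref{eq:rel}]
Since $\xi\cdot n=\cos\alpha$, formula~\eqref{eq:GG} shows that, at each time,
\emph{every} set $F\subset\Omega$ of finite perimeter satisfies
\begin{equation}\label{eq:null}
c_0\int_{\Sigma_F}(1-\xi\cdot\nu_F)\,d\Hd=E(F)+c_0\int_F\nabla\cdot\xi\,dx .
\end{equation}

\emph{Variation in time.}
Test~\eqref{eq:transport} with $\nabla\cdot\xi$, and apply~\eqref{eq:GG} to
the tangential field $\p_t\xi$:
\[
\Big[c_0\int_{A(t)}\nabla\cdot\xi\,dx\Big]_{t=0}^{t=T'}
=\int_{Q_{T'}}(V\,\nabla\cdot\xi-\nu\cdot\p_t\xi)\,d\mu .
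\]
To justify this, first extend $\xi$ constantly in time beyond $[0,T]$ and
mollify it in $t$, which preserves $\xi\cdot n=\cos\alpha$. Then remove the
mollification by dominated convergence. By~\eqref{eq:null} with $F=A(t)$ and
by~\eqref{eq:diss}, we obtain
\begin{equation}\label{eq:time}
\Erel(T')-\Erel(0)\le
\int_{Q_{T'}}\big(-\nu\cdot\p_t\xi-(V-\nabla\cdot\xi)V\big)\,d\mu .
\end{equation}

\emph{Variation along the flow.}
Suppose first that $B$ is any smooth tangential field. Fix $t$, let $\Phi_s$
be the flow of $B(\cdot,t)$, and take $F=\Phi_s(A(t))$ in~\eqref{eq:null}. The
left side equals
\[
c_0\int_{\Sigma_{A(t)}}\big(|N_s|-(\xi\circ\Phi_s)\cdot N_s\big)\,d\Hd .
\]
By~\eqref{eq:N}, the derivative of the integrand at $s=0$ is
\[
(\nu-\xi)\cdot\big((\nabla\cdot B)\nu-(\nabla B)^\tp\nu\big)
-\nu\cdot(B\cdot\nabla)\xi=R+\nu\cdot\p_t\xi .
\]
The derivative of the right side of~\eqref{eq:null} is given by \eqref{eq:dE}
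and~\eqref{eq:dvol}. Integrating in $t$ and using the motion
law~\eqref{eq:motion}, we find
\begin{equation}\label{eq:space}
0=\int_{Q_{T'}}\big(R+\nu\cdot\p_t\xi-(V-\nabla\cdot\xi)\,B\cdot\nu\big)\,d\mu .
\end{equation}
This identity involves only $B$ and $\nabla B$, so by approximation it holds
for the field $B$ of the calibration. The sum of \eqref{eq:time}
and~\eqref{eq:space} is~\eqref{eq:rel}.
\end{proof}

\subsection{Evolution of the bulk error}
We claim that
\begin{equation}\label{eq:bulk}
\Ebulk(T')-\Ebulk(0)=\int_{Q_{T'}}(\chi_A-\chi_{\sA})
(D_t\vartheta+\vartheta\,\nabla\cdot B)\,dx\,dt
+\frac1{c_0}\int_{Q_{T'}}\vartheta\,U\,d\mu .
\end{equation}

\begin{proof}[Proof of~\eqref{eq:bulk}]
Let $f=\min\{\vartheta,0\}$. By~\eqref{eq:cal2},
$\Ebulk(t)=\int_{A(t)}\vartheta\,dx-\int_\Omega f\,dx$. We
use~\eqref{eq:transport} with $\zeta=\vartheta$, and~\eqref{eq:GG} with the
tangential fields $\vartheta B$ on $A(t)$ and $fB$ on $\Omega$:
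\begin{align*}
\Big[\int_{A(t)}\vartheta\,dx\Big]_{t=0}^{t=T'}
&=\int_{Q_{T'}}\chi_A\big(\p_t\vartheta+\nabla\cdot(\vartheta B)\big)\,dx\,dt
+\frac1{c_0}\int_{Q_{T'}}\vartheta\,U\,d\mu,\\
\Big[\int_\Omega f\,dx\Big]_{t=0}^{t=T'}
&=\int_{Q_{T'}}\big(\p_tf+\nabla\cdot(fB)\big)\,dx\,dt .
\end{align*}
By the chain rule for Lipschitz functions, the last integrand equals
$\chi_{\sA}(\p_t\vartheta+\nabla\cdot(\vartheta B))$ a.e. Subtracting the two
lines gives~\eqref{eq:bulk}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniq}}
Below, $C$ depends only on the calibration. From~\eqref{eq:cal3} we get
$|\nu-\xi|^2\le2(1-\xi\cdot\nu)$ and $c\rho^2\le1-\xi\cdot\nu$. Put
$r=B\cdot\nu+\nabla\cdot\xi$. Splitting $\nu=(\nu-\xi)+\xi$ gives
\begin{align*}
r&=B\cdot(\nu-\xi)+(B\cdot\xi+\nabla\cdot\xi),\\
R&=(1-\xi\cdot\nu)\,\nabla\cdot B-(\nu-\xi)\cdot(\nabla B)^\tp(\nu-\xi)\\
&\qquad-(\nu-\xi)\cdot\big(D_t\xi+(\nabla B)^\tp\xi\big)-\xi\cdot D_t\xi .
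\end{align*}
Hence \eqref{eq:cal4} and~\eqref{eq:cal5} imply
\[
|R|+r^2+\vartheta^2\le C(1-\xi\cdot\nu).
\]
Moreover, $-(V-\nabla\cdot\xi)U=-(U-r)U\le\frac12r^2-\frac12U^2$. Therefore
\eqref{eq:rel} gives
\begin{equation}\label{eq:final}
\Erel(T')+\frac12\int_{Q_{T'}}U^2\,d\mu\le\Erel(0)+C\int_0^{T'}\Erel\,dt,
\end{equation}
which contains~\eqref{eq:stab1}. By \eqref{eq:bulk}, \eqref{eq:cal5} and
Young's inequality,
\[
\Ebulk(T')\le\Ebulk(0)+C\int_0^{T'}(\Ebulk+\Erel)\,dt
+\frac12\int_{Q_{T'}}U^2\,d\mu .
\]
Adding~\eqref{eq:final} proves~\eqref{eq:stab2}.

If $A(0)=\sA(0)$ up to a null set, then $\Ebulk(0)=0$, and $\Erel(0)=0$
by~\eqref{eq:cal1}. Gronwall's lemma gives $\Erel(t)=\Ebulk(t)=0$ for a.e.\
$t$. Since $\vartheta(\cdot,t)\ne0$ a.e.\ in $\Omega$, the set
$A(t)\Delta\sA(t)$ is null for these $t$.\qed

\end{document}
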